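\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,graphicx}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\dDL}{d_{\mathrm{DL}}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\Tag}{\mathrm{Tag}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Unprotected Seeds: A Short Construction of Explicit Codes for\\
Mixed Synchronization Errors at the Gilbert--Varshamov Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A greedy argument from the 1960s gives binary codes of length $n$ that correct $t$ synchronization errors with $2t\log n+O_t(1)$ redundant bits, but it gives no efficient encoder. Bui, Hagiwara, Vu, and Wang recently reached the leading term explicitly, for any mixture of insertions, deletions, substitutions, and adjacent transpositions. They append a hash tag whose seeds carry message bits. They then guard this tag with a second error-correcting code, obtained by exhaustive search or by applying the construction to itself.

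We give a short proof of their theorem that needs no second code. One construction, with redundancy $2t\log n+O(t^2)$ and $\polylog(n)$ precomputation, implies both of their variants and meets all of their time bounds.

The proof rests on two elementary lemmas. If the tag is interrupted by $O(t)$ markers of constant length, then errors can only add to it an offset from a short list, and this list does not depend on the tag. A polynomial borrowed from algebraic manipulation detection codes exposes all the listed changes for at least half of its seeds. The seeds can therefore be sent unprotected.
\end{abstract}

\section{Introduction}

An insertion or a deletion moves every later symbol of a word, so the receiver no longer knows which position each symbol came from. Levenshtein~\cite{Lev66} laid the foundations of coding against such synchronization errors. This paper concerns the regime in which the number $t$ of errors is fixed, the length $n$ grows, and one wants the redundancy $n-\log|\mathcal C|$ of a code $\mathcal C\subseteq\{0,1\}^n$ to be small.

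An \emph{edit} inserts, deletes, or flips one bit. A \emph{Damerau--Levenshtein (DL) operation} is an edit or an exchange of two adjacent bits. A word can be confused with $O_t(n^{2t})$ others under $t$ such operations, so greedy selection gives the Gilbert--Varshamov (GV) bound $2t\log n+O_t(1)$. Packing shows that $t\log n-O_t(1)$ bits are necessary. For $t\ge2$, En~Gad~\cite{EnGad26} has lowered the existential bound to $(2t-1)\log n+O_t(\log\log n)$.

Explicit codes lagged far behind the GV bound until this year. Brakensiek, Guruswami, and Zbarsky~\cite{BGZ18} obtained redundancy $O_t(\log n)$, and Guruswami and H\aa stad~\cite{GH21} reached the GV coefficient for two deletions. For general $t$ the coefficient stayed at $4t$ or $4t-1$~\cite{SGB20,SPCH22,LGF25}. Bui, Hagiwara, Vu, and Wang~\cite{BHVW26} brought it down to $2t$ for DL errors by a technique that they call \emph{seed recycling}.

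\subsection{Our results}

We give a shorter proof of the main theorem of~\cite{BHVW26}, in the following stronger form.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $t\ge1$. For all sufficiently large $n$ there is an explicit code $\mathcal C\subseteq\{0,1\}^n$ that corrects any $t$ or fewer insertions, deletions, substitutions, and adjacent transpositions, and has redundancy
\[
  n-\log|\mathcal C|\le 2t\log n+O(t^2).
\]
Its algorithms are deterministic. After a precomputation of $\polylog(n)$ time:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item a message is encoded, and is decoded in full from any channel output, in $O_t(n^{2t+2})$ bit operations;
\item the first $n-O_t(\log n)$ bits of the message, called the payload, are also the first bits of the codeword, and they are recovered from any channel output in $O_t(n^{t+1}\log n)$ bit operations.
\end{enumerate}
\end{theorem}

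\begin{table}[ht]
\centering
\caption{Explicit binary codes with leading redundancy $2t\log n$. In~\cite{BHVW26}, full decoding has the same bound as encoding, and payload recovery has the same bound as in Theorem~\ref{thm:main}(b).}
\label{tab:compare}
\smallskip
\resizebox{\textwidth}{!}{%
\renewcommand{\arraystretch}{1.25}%
\begin{tabular}{llll}
\toprule
\textbf{Construction} & \textbf{Redundancy beyond $2t\log n$} & \textbf{Precomputation} & \textbf{Encoding}\\
\midrule
\cite[Theorem 1.1(a)]{BHVW26} & $2t\log\log n+O_t(\log\log\log n)$ & $\polylog(n)$ & $O_t(n^{2t+2}\log^2n)$\\
\cite[Theorem 1.1(b)]{BHVW26} & $2t\log\log n+O_t(1)$ & $n^{6t+2+o(1)}$ & $O_t(n^{2t+2}\log^2n)$\\
\cite{XC26} (edits) & $O_t(\log\log n)$ & $\poly(n)$ & $\widetilde O_t(n^{6t+2})$\\
\cite{GSY26} & $O_t(1)$ & $\poly(n)$ & $\poly(n)$\\
\midrule
\textbf{Theorem~\ref{thm:main}} & $O_t(1)$ & $\polylog(n)$ & $O_t(n^{2t+2})$\\
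\bottomrule
\end{tabular}}
\end{table}

Table~\ref{tab:compare} shows that Theorem~\ref{thm:main} contains both variants of the theorem in~\cite{BHVW26}. That paper is the closest to ours, and we take from it the idea of storing message bits in the ranks of two hash seeds. Its proof continues with a greedy code for the tag, a projection inequality for the DL metric that separates the tag from the payload, and a bootstrapping step that shortens the precomputation. We need none of these three steps.

Two other routes to the coefficient $2t$ are known. Xie and Chen~\cite{XC26} correct edits over any fixed alphabet. They combine a polynomial coloring, a multicoloring by primes, and again a greedy code for the tag. Gabrys, Singhvi, and Yaakobi~\cite{GSY26} were the first to obtain redundancy $2t\log n+O_t(1)$ in polynomial time. They state their theorem for edits and explain how it extends to transpositions. Their proof counts solutions of affine systems in three successive procedures: one builds a parity-check matrix by conditional expectations, one searches the cosets, and one indexes codewords bit by bit using signed counts. The first two procedures run through all error patterns, and the encoder is not designed to preserve a payload, so their result does not give the precomputation and payload guarantees above. In our code the parity check is a closed formula, and encoding consists of two selections from sorted lists.

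\subsection{Technique overview}

A codeword consists of a payload $x$ and a tag $T$ of $O_t(\log n)$ bits. The tag holds two seeds and a hash value. The difficulty is that an error may strike a seed, after which the decoder evaluates the wrong hash function. We deal with it in two steps.

\begin{enumerate}[leftmargin=*]
\item \emph{A hash that tolerates offsets (Section~\ref{sec:tag}).} Suppose that errors could change $T$ only by adding a fixed string. Algebraic manipulation detection codes, introduced by Cramer, Dodis, Fehr, Padr\'o, and Wichs~\cite{CDFPW08}, are made for this situation. Their polynomial $Z^{k+2}+\sum_{i=1}^k u_iZ^i$ checks the evaluation point as well as the data. We use it twice, the second time over a smaller field. Guruswami and Smith~\cite{GS16} used such codes, with random seeds, to prune decoding lists for additive errors. Composing polynomial hashes while keeping every good seed goes back to Kuhn~\cite{Kuh09}.

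\item \emph{Markers turn errors into offsets (Section~\ref{sec:codes}).} Shifting a tag is not the same as adding a fixed string to it. We therefore cut the tag into $O(t)$ pieces and put a marker before each one, a device as old as the work of Sellers~\cite{Sel62}. A piece that no error touches must then stay in place. An operation has $O(n)$ possible locations, but only $O_t(\log n)$ of them touch the tag. For those few we can afford to guess the entire change to the damaged pieces, and the list of possibilities still has size $O_t(n^{2t})$.
\end{enumerate}

\subsection{Outline and notation}

Section~\ref{sec:tag} constructs the tag, Section~\ref{sec:codes} proves Theorem~\ref{thm:main}, and Section~\ref{sec:open} lists some questions. Logarithms are binary, $\Vert$ is concatenation, and $+$ on strings is bitwise addition modulo two. We identify $\{0,1\}^s$ with $\F_{2^s}$ through a polynomial basis and order it lexicographically. An operation in this field costs $O(s^2)$ bit operations, which we count on a RAM. Throughout, $t$ is fixed, $n$ is large, and
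\begin{equation}\label{eq:parameters}
  L=(6n)^{2t},\qquad r=\lceil\log(8L)\rceil,\qquad b=r+\lceil\log n\rceil,\qquad h=b+2r .
\end{equation}

We quote two standard deterministic algorithms. They affect only the running times; exhaustive search in their place would still take polynomial time.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item An irreducible polynomial of degree $s$ over $\F_2$ can be found in $s^{O(1)}$ bit operations~\cite{Sho90}.
\item Over any field, $D(\log D)^{O(1)}$ field operations suffice to multiply two polynomials of degree less than $D$, or to evaluate one such polynomial at $D$ given points~\cite[Theorem~8.23 and Corollary~10.8]{GG13}.
\end{enumerate}

\section{Seed recycling under offsets}\label{sec:tag}

In this section the payload is any $x\in\{0,1\}^m$ with $1\le m\le n$. It comes with a list $\Gamma(x)$ of at most $L$ \emph{competitors}, which are pairs
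\[
  (x',\ e_1\Vert e_2\Vert e_3),\qquad x'\in\{0,1\}^m,\quad e_1\in\F_{2^b},\quad e_2,e_3\in\F_{2^r}.
\]
A competitor describes one way to tamper with a payload and its $h$-bit tag: replace $x$ by $x'$, and add $e_1\Vert e_2\Vert e_3$ to the tag. We allow $x'=x$. The aim is a tag that exposes every listed change.

\subsection{Hashing and seed selection}

Given a nonempty string $u$ and an integer $s\ge1$, let $k$ be the least odd integer with $ks\ge|u|$. Pad $u$ with zeros, cut it into blocks $u_1,\dots,u_k\in\F_{2^s}$, and following~\cite{CDFPW08} put
\[
  H_s(u,Z)=Z^{k+2}+u_kZ^k+\dots+u_1Z .
\]
Consider a list of triples $(u',e,z)$ with $|u'|=|u|$ and $e,z\in\F_{2^s}$. A seed $a\in\F_{2^s}$ is \emph{good} for $u$ and this list if every triple satisfies
\begin{equation}\label{eq:good}
  H_s(u,a)+H_s(u',a+e)=z\quad\Longrightarrow\quad (u',e)=(u,0).
\end{equation}

\begin{lemma}[Good seeds]\label{lem:seeds}
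If the list has at most $L$ triples and $2^s\ge2L(k+1)$, then at least $2^{s-1}$ seeds are good. The good seeds can be listed in order using $O(Lk^2s^2)+2^ss^{O(1)}$ bit operations.
\end{lemma}

\begin{proof}
For each triple with $(u',e)\ne(u,0)$, form the polynomial
\[
  R(Z)=H_s(u,Z)+H_s(u',Z+e)+z .
\]
The terms $Z^{k+2}$ cancel, so $\deg R\le k+1$. If $e\ne0$, the coefficient of $Z^{k+1}$ is $(k+2)e$, which is nonzero because $k$ is odd. If $e=0$, then $u'\ne u$ and $R=z+\sum_{i=1}^k(u_i+u_i')Z^i$. In both cases $R$ is nonconstant. The product $\Pi$ of these polynomials is thus nonzero, with degree at most $L(k+1)\le2^{s-1}$. The good seeds are exactly the points at which $\Pi$ does not vanish, and the count follows.

Horner's rule expands each $R$ in $O(k^2)$ field operations. Multiply the polynomials along a balanced binary tree, which has $O(s)$ levels of total degree at most $2^{s-1}$ each, and evaluate $\Pi$ on the whole field. By (A2), this takes $2^ss^{O(1)}$ bit operations.
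\end{proof}

\begin{example}
For $k=1$ we have $R(Z)=eZ^2+(e^2+u_1+u_1')Z+(e^3+u_1'e+z)$. A change in the seed shows in the quadratic term. If the seed is intact, a change in the data shows in the linear term.
\end{example}

\subsection{The tag and its recovery}

We apply Lemma~\ref{lem:seeds} twice. Each application uses one triple for every competitor $(x',e_1\Vert e_2\Vert e_3)$ in $\Gamma(x)$.
\begin{itemize}[leftmargin=*]
\item Let $\Good_1(x)\subseteq\F_{2^b}$ be the set of good seeds for $x$ and the triples $(x',e_1,0)$. The lemma applies because $2^b\ge8Ln$ and $k+1\le m+3\le4n$.
\item For $a\in\F_{2^b}$, let $\Good_2(x,a)\subseteq\F_{2^r}$ be the set of good seeds for the $b$-bit string $H_b(x,a)$ and the triples $(H_b(x',a+e_1),e_2,e_3)$. Here $r<b\le2r$, so $k=3$, and the lemma applies because $2^r\ge8L$.
\end{itemize}
Take further message bits $\sigma\in\{0,1\}^{b-1}$ and $\tau\in\{0,1\}^{r-1}$, and read them as integers. Counting ranks from zero, let $a$ be the element of rank $\sigma$ in $\Good_1(x)$, and let $\lambda$ be the element of rank $\tau$ in $\Good_2(x,a)$. Define
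\[
  \Tag(x,\sigma,\tau)=a\,\Vert\,\lambda\,\Vert\,H_r\bigl(H_b(x,a),\lambda\bigr)\in\{0,1\}^h .
\]
Call any pair $(x',\,a'\Vert\lambda'\Vert\eta')$ \emph{consistent} if $\eta'=H_r(H_b(x',a'),\lambda')$, whether or not its seeds are good.

\begin{theorem}[Tags that detect offsets]\label{thm:tag}
Let $T=\Tag(x,\sigma,\tau)$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $(x',T')$ is consistent and $(x',T+T')\in\Gamma(x)$, then $(x',T')=(x,T)$.
\item Given $x$ and $\Gamma(x)$, each of $T$ and $(\sigma,\tau)$ can be computed from the other in $O_t(n^{2t+2})$ bit operations. Consistency of a pair can be tested in $O_t(n\log n)$ bit operations.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $T=a\Vert\lambda\Vert\eta$ and $T+T'=e_1\Vert e_2\Vert e_3$, and put $u=H_b(x,a)$ and $u'=H_b(x',a+e_1)$. Adding the consistency equations of the two pairs gives
\[
  H_r(u,\lambda)+H_r(u',\lambda+e_2)=e_3 .
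\]
Since $\lambda$ is good, \eqref{eq:good} yields $u'=u$ and $e_2=0$, and hence $e_3=0$. Since $a$ is good, the equation $u+u'=0$ yields $x'=x$ and $e_1=0$.

(b) In the first stage $kb=O(n)$, so one value of $H_b$ costs $O(kb^2)=O_t(n\log n)$ bit operations. This bounds the cost of the consistency test, and also the cost of forming each triple of the second stage. Since $L=O_t(n^{2t})$ and $2^r<2^b=O_t(n^{2t+1})$, Lemma~\ref{lem:seeds} lists either set of good seeds in $O_t(n^{2t+2})$ bit operations. One scan of a list converts a rank to a seed or a seed to a rank. We do this first for $a$ and then for $\lambda$.
\end{proof}

\section{From tags to codes in the Damerau--Levenshtein metric}\label{sec:codes}

Let $\dDL(v,w)$ be the least number of DL operations that turn $v$ into $w$. Each operation can be undone by another, so $\dDL$ is a metric. It remains to write down a payload and its tag in such a way that DL errors produce only a short list of competitors.

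\subsection{Framing the tag}

Put $\ell=\lfloor\frac13\log n\rfloor$ and $K=\lceil h/\ell\rceil$. As $h=(6t+1)\log n+O_t(1)$, we have $K\le18t+4$ for large $n$. Cut a string $T\in\{0,1\}^h$ into pieces $T_1,\dots,T_K$ of $\ell$ bits each, the last possibly shorter. With the \emph{marker} $M=0^{2t}1$, define the \emph{framed word}
\[
  W(x,T)=x\,\Vert\,MT_1\,\Vert\,MT_2\,\Vert\cdots\Vert\,MT_K .
\]
We call $MT_i$ the $i$th \emph{segment}. The segments have total length $N=h+K(2t+1)=O_t(\log n)$. We set $m=n-N$, so that framed words have length $n$.

\begin{example}
Let $t=1$, and take a toy word with two pieces, $110\,\Vert\,\underline{001}10\,\Vert\,\underline{001}11$. Deleting its first bit and appending a zero gives $100\,\Vert\,\underline{011}00\,\Vert\,\underline{011}10$. Two operations have altered both pieces without touching either. But the markers have moved too, so the result is not a framed word.
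\end{example}

\subsection{Enumerating the competitors}

The list in the next lemma depends on $x$ alone. The encoder can therefore compute it before choosing the tag.

\begin{lemma}[Errors act as offsets]\label{lem:offsets}
For each $x\in\{0,1\}^m$ one can compute, in $O_t(n^{2t+1})$ bit operations, a list $\Gamma(x)$ of at most $L$ pairs such that for all $x'\in\{0,1\}^m$ and $T,T'\in\{0,1\}^h$,
\[
  \dDL\bigl(W(x,T),W(x',T')\bigr)\le2t\quad\Longrightarrow\quad(x',T+T')\in\Gamma(x).
\]
\end{lemma}

\begin{proof}
A \emph{script} is a sequence of $2t$ steps. A step either does nothing or is a DL operation, specified by its type, its position, and the new bit if it is an insertion. Run a script on a framed word and follow the individual bits. A segment is \emph{intact} until some step deletes, flips, or exchanges one of its bits, or inserts a bit between two of them. That step \emph{breaks} the segment. A step breaks at most two segments, and which ones it breaks is determined by the script, regardless of $x$ and $T$.

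Suppose that a script $\phi$ turns $W(x,T)$ into $W(x',T')$. We make two observations.

\emph{(i) The first $m$ bits of $\phi(W(x,0^h))$ are $x'$.} If two words of equal length agree in their first $j+1$ bits, then after the same step they agree in their first $j$ bits. The words $W(x,T)$ and $W(x,0^h)$ agree in their first $m+2t$ bits, so their images under $\phi$ agree in their first $m$ bits.

\emph{(ii) If the $i$th segment stays intact, then $T_i'=T_i$.} Each step moves an intact segment by at most one position. Hence $MT_i$ occurs in $W(x',T')$ at distance $\delta\le2t$ from its original position, where $W(x',T')$ has its own segment $MT_i'$. If $\delta\ge1$, the final $1$ of the earlier of these two markers falls on a zero of the later one, which is impossible. So $\delta=0$ and $T_i'=T_i$.

We build $\Gamma(x)$ by branching over all scripts $\phi$, one step at a time. Whenever a step breaks the $i$th segment, we also branch over all values of the $i$th piece of a string $E\in\{0,1\}^h$. The pieces of $E$ for segments that stay intact are zero. At the end of a branch, if $\phi(W(x,0^h))$ has length $n$, we list its first $m$ bits together with $E$. By (i) and (ii), every required pair $(x',T+T')$ is listed.

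A word of length $\nu\le n+2t$ admits $5\nu+2$ steps: $2\nu+2$ insertions, $\nu$ deletions, $\nu$ flips, $\nu-1$ exchanges, and the idle step. Intact segments contain at most $N$ bits, so at most $6N$ of these steps break a segment. Each breaking step comes with at most $2^{2\ell}\le n^{2/3}$ choices for pieces of $E$. For large $n$, the number of branches at each step is therefore at most
\[
  5(n+2t)+2+6Nn^{2/3}\le6n .
\]
Thus the list has at most $(6n)^{2t}=L$ entries, and each branch takes $O_t(n)$ bit operations.
\end{proof}

\subsection{The resulting codes}

Using the lists of Lemma~\ref{lem:offsets} in the construction of Section~\ref{sec:tag}, we encode a message $(x,\sigma,\tau)$ as
\[
  \Enc(x,\sigma,\tau)=W\bigl(x,\Tag(x,\sigma,\tau)\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The precomputation evaluates the parameters and constructs $\F_{2^b}$ and $\F_{2^r}$. By (A1) it takes $\polylog(n)$ time. By Lemma~\ref{lem:offsets} and Theorem~\ref{thm:tag}(b), the encoder is injective and uses $O_t(n^{2t+2})$ bit operations. Messages have $m+b+r-2$ bits, and $n=m+b+2r+K(2t+1)$. The redundancy is therefore
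\[
  r+2+K(2t+1)\le2t\log n+2t\log6+6+(18t+4)(2t+1)=2t\log n+O(t^2).
\]

Let $c=W(x,T)$ be the transmitted codeword, and let $y$ satisfy $\dDL(c,y)\le t$. The decoder applies to $y$ each of the $O_t(n^t)$ sequences of at most $t$ operations. It stops at the first result that is a framed word $W(x',T')$ with $(x',T')$ consistent. Such a result exists, since $c$ is one. Any such result is within distance $2t$ of $c$, so Lemma~\ref{lem:offsets} gives $(x',T+T')\in\Gamma(x)$, and Theorem~\ref{thm:tag}(a) shows that it equals $c$.

Each candidate costs $O_t(n\log n)$ bit operations to generate and test. Hence $c$, and with it the payload $x$ of length $n-O_t(\log n)$, is recovered in $O_t(n^{t+1}\log n)$ bit operations. To obtain the rest of the message, the decoder computes $\Gamma(x)$ and reads $(\sigma,\tau)$ from $T$ by Theorem~\ref{thm:tag}(b), in $O_t(n^{2t+2})$ bit operations.
\end{proof}

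\section{Discussion and open problems}\label{sec:open}

The $\log\log n$ terms in~\cite{BHVW26} are the price of a separate code for the tag. Here a single hash value checks both the payload and the seeds, and these terms do not arise.

\paragraph{The additive constant.}
Our $O(t^2)$ term comes from $O(t)$ markers of length $2t+1$. The method of~\cite{GSY26} uses no markers, and its additive term grows at most linearly in $t$. Can linear growth be combined with polylogarithmic precomputation?

\paragraph{Below the GV bound.}
The hash value has $\log L+O(1)$ bits because Lemma~\ref{lem:seeds} charges each competitor separately. Reaching the coefficient $2t-1$ of~\cite{EnGad26} explicitly appears to require some use of the dependencies among competitors.

\paragraph{Faster recovery of the ranks.}
The decoder finds the whole codeword in $O_t(n^{t+1}\log n)$ time, and the rest of its work goes into two ranks that carry only $O_t(\log n)$ bits. Can these bits be stored so that the decoder never has to list the competitors?

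\end{document}
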